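# A change of measure proof of large deviations for random spectral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamboa and Rouault showed that the spectral measures of the circular and Jacobi $\beta$-ensembles satisfy a large deviation principle whose rate is a multiple of the reversed Kullback information. We give a short proof, valid for all parameters, that uses no other large deviation theorem. Both bounds come from one exact change of measure on the weights. The eigenvalues enter only through an elementary bound on the Vandermonde determinant. We also correct a statement of Gamboa and Rouault on the moments in the unitary case.

## 1 Introduction

The purpose of this note is to simplify the proof of the large deviation principle (LDP) for random spectral measures obtained by Gamboa and Rouault [GR, Theorem 5.3].

A unitary or Hermitian $N\times N$ matrix with eigenvalues $x_1,\dots,x_N$, together with a unit vector, defines two probability measures:
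$$
L_N=\frac1N\sum_{k=1}^N\delta_{x_k},\qquad \mu_N=\sum_{k=1}^N w_k\,\delta_{x_k}. \tag{1}
$$
The first is the empirical measure. The second is the spectral measure, whose weights are the squared moduli of the coordinates of the vector in an orthonormal eigenbasis. In the circular and Jacobi $\beta$-ensembles, the weights are Dirichlet distributed and independent of the eigenvalues [KN]. Let $\nu$ be the uniform law in the circular case and the arcsine law in the Jacobi case. The theorem says that $(\mu_N)$ satisfies the LDP with speed $N$ and rate $\frac\beta2\mathcal K(\nu\,|\,\cdot)$, where $\mathcal K$ is the Kullback information.

We know three earlier routes to this result.

- The original proof imports the LDP with speed $N^2$ for $L_N$ [BG, HP1, HP2] and replaces the weights by gamma variables. It then runs a Gärtner–Ellis–Baldi argument, which requires density of exposed points, and ends with the contraction principle.
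- Breuer, Simon and Zeitouni [BSZ] give the most elementary account we know, for $\beta=2$. They also import the LDP for $L_N$. They then use Cramér's theorem on dyadic arcs, the contraction principle, the Dawson–Gärtner theorem and the convergence of entropy along partitions.
- One can start from the independence of the canonical moments [KN], as is done for random moment problems in [GL]. A projective limit and the Szegő–Verblunsky theorem then give the rate.

We use none of these tools. Instead, we multiply $\mu_N$ by a positive continuous function $e^\varphi$ and renormalize. In logarithmic coordinates this is a translation of the weights, and the associated likelihood ratio is exactly
$$
\exp\Big(\tfrac{\beta N}2\big[L_N(\varphi)-\log\mu_N(e^\varphi)\big]\Big).
$$
Once $L_N$ is replaced by $\nu$, the bracket is the functional in the Donsker–Varadhan formula for $\mathcal K(\nu\,|\,\mu_N)$. Markov's inequality then gives the upper bound, and the upper bound applied near $\nu$ gives the lower bound. The replacement of $L_N$ by $\nu$ is justified by one direct estimate that covers both ensembles.

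The ingredients have precedents. The change of measure is a finite-dimensional form of the multiplicative quasi-invariance of the gamma process; see Tsilevich, Vershik and Yor [TVY]. That the likelihood ratio has mean one is the Markov–Krein identity [CR, TVY]. The coordinates are Aitchison's log-ratios [A], and tilting for a lower bound is Cramér's method. The reversed information appears for Dirichlet processes in [LS, GO], and related Chernoff bounds are discussed in [P]. Regularizing the logarithmic energy while bounding the partition function by Jensen's inequality is a known scheme [MM, HL]. Our contribution is the proof obtained by combining these ideas, which we have not found in the literature.

Section 2 fixes the notation. Section 3 treats the eigenvalues, and Section 4 proves the LDP (Theorem 4.3). Section 5, which is independent of the rest, concerns another prominent statement of [GR], their Theorem 4.1 on uniformly distributed moments. We show that it fails for $N\ge3$ and give the correct law.

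## 2 Notations and models

Let $X$ be a compact metric space and $C(X)$ the space of real continuous functions on it. The set $\mathcal M_1(X)$ of probability measures is compact and metrizable for the weak topology. We write $\xi(f)=\int f\,d\xi$.

Fix $\nu\in\mathcal M_1(X)$. Put $\mathcal K(\nu|\xi)=\nu(\log\frac{d\nu}{d\xi})$ if $\nu\ll\xi$, and $\mathcal K(\nu|\xi)=+\infty$ otherwise. This quantity is nonnegative and vanishes only for $\xi=\nu$. For $\varphi\in C(X)$, set
$$
\xi^\varphi=\frac{e^\varphi\,\xi}{\xi(e^\varphi)},\qquad H_\varphi(\xi)=\nu(\varphi)-\log\xi(e^\varphi).
$$
Both are continuous in $\xi$, and $\mathcal K(\nu|\nu^\varphi)=-H_\varphi(\nu)$. The following formula is classical [DZ, Lemma 6.2.13]; we recall its proof.

**Lemma 2.1 (Donsker–Varadhan).** *For every $\xi\in\mathcal M_1(X)$, we have $\mathcal K(\nu|\xi)=\sup_{\varphi\in C(X)}H_\varphi(\xi)$.*

**Proof.** A bounded Borel function is the $(\nu+\xi)$-a.e. limit of a bounded sequence of continuous functions, so we may allow bounded Borel $\varphi$ in the supremum. If $\xi(B)=0<\nu(B)$ for some $B$, the choice $\varphi=n\mathbf 1_B$ shows that both sides are infinite.

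Otherwise $\nu=p\,\xi$ for some density $p$. Jensen's inequality gives $\nu(\varphi-\log p)\le\log\xi(e^\varphi)$, that is, $H_\varphi(\xi)\le\mathcal K(\nu|\xi)$. If $\varphi_n$ is $\log p$ truncated at $\pm n$, then $\nu(\varphi_n)\to\mathcal K(\nu|\xi)$ and $\xi(e^{\varphi_n})\to1$. ∎

Thus $\mathcal K(\nu|\cdot)$ is lower semicontinuous and has compact level sets: it is a good rate function. The LDP with speed $N$ and rate $I$ means that, for closed $F$ and open $O$,
$$
\limsup_N\tfrac1N\log\mathbb P(\mu_N\in F)\le-\inf_FI,\qquad \liminf_N\tfrac1N\log\mathbb P(\mu_N\in O)\ge-\inf_OI .
$$

The law $\mathrm{Dir}_N(\alpha)$ has density proportional to $(w_1\cdots w_N)^{\alpha-1}$ on the simplex $\{w_k>0,\ \sum w_k=1\}$.

**Definition 2.2.** Let $\beta,a,b>0$ and $\alpha=\beta/2$. In both models below, the weights follow $\mathrm{Dir}_N(\alpha)$ and are independent of the points.

1. *Circular ensemble.* Here $X$ is the unit circle $\mathbb T$ and $\nu$ is uniform. The points have density proportional to $\prod_{j<k}|x_j-x_k|^\beta$.
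2. *Jacobi ensemble.* Here $X=[0,1]$ and $\nu(dx)=dx/(\pi\sqrt{x(1-x)})$. The points have Lebesgue density proportional to $\prod_{j<k}|x_j-x_k|^\beta\prod_kx_k^{b-1}(1-x_k)^{a-1}$.

## 3 Concentration of the empirical measure

In this section we show that deviations of $L_N$ are negligible at speed $N$.

**Lemma 3.1.** *In both ensembles, for every $\varphi\in C(X)$ and $\varepsilon>0$,*
$$
\lim_N\tfrac1N\log\mathbb P\big(|L_N(\varphi)-\nu(\varphi)|>\varepsilon\big)=-\infty. \tag{2}
$$

**Proof.** Let $\ell_r(t)=\log|1-re^{it}|$. The function $\ell_1$ has mean zero over a period. For $0<r<1$,
$$
\ell_r(t)=-\sum_{m\ge1}\frac{r^m}m\cos mt,\qquad \ell_r\ge\log(1-r),\qquad \ell_1\le\ell_r-\tfrac12\log r. \tag{3}
$$
The last bound follows from $|1-re^{it}|^2=(1-r)^2+r|1-e^{it}|^2$.

We parametrize $X$ by an angle $\theta$, so that $\nu$ is the image of the uniform law, and use the following notation.

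| | circular | Jacobi |
|---|---|---|
| $x$ | $e^{i\theta}$ | $(1+\cos\theta)/2$ |
| $W_r(x,x')$ | $\ell_r(\theta-\theta')$ | $\ell_r(\theta-\theta')+\ell_r(\theta+\theta')$ |
| $\chi_m(x)$ | $e^{im\theta}$ | $\sqrt2\cos m\theta$ |
| $\rho(x)$ | $1$ | $C\,x^{b-1/2}(1-x)^{a-1/2}$ |

The constant $C$ is chosen so that $\nu(\rho)=1$. Note that $\log\rho$ is $\nu$-integrable. The kernel $W_1(x,x')$ equals $\log|x-x'|$ in the first case and $\log(4|x-x'|)$ in the second. In both cases, the law of the points is therefore
$$
Z_N^{-1}\exp\Big(\alpha\sum_{j\ne k}W_1(x_j,x_k)\Big)\prod_k\rho(x_k)\,\nu(dx_k). \tag{4}
$$
Since $W_1$ has mean zero under $\nu\otimes\nu$, Jensen's inequality gives $Z_N\ge e^{N\nu(\log\rho)}$.

By (3), for $0<r<1$ we have $W_1\le W_r-\log r$, $\ W_r\ge2\log(1-r)$, and
$$
\sum_{j,k}W_r(x_j,x_k)=-N^2\sum_{m\ge1}\frac{r^m}m|L_N(\chi_m)|^2 .
$$
Take $N\ge2$ and $r=1-1/N$, so that $r\ge1/2$ and $-\log r\le2/N$. Replace $W_1$ by $W_r$, add the diagonal terms, and keep a single term of the series. For each $m\ge1$, this gives
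$$
\sum_{j\ne k}W_1(x_j,x_k)\le-\frac{N^2}{m2^m}|L_N(\chi_m)|^2+2N\log N+2N .
$$
Inserting this in (4) and using $\nu(\rho)=1$, we obtain
$$
\mathbb P\big(|L_N(\chi_m)|>\varepsilon\big)\le\exp\Big(-\frac{\alpha\varepsilon^2}{m2^m}N^2+2\alpha N(1+\log N)-N\nu(\log\rho)\Big).
$$
As $\nu(\chi_m)=0$, this proves (2) for $\chi_m$ and $\overline{\chi_m}$. The set of functions satisfying (2) for all $\varepsilon$ contains the constants and is stable under linear combinations and uniform limits. By the Weierstrass theorem, it contains $C(X)$. ∎

## 4 Large deviations of the spectral measure

We first treat arbitrary random points carrying Dirichlet weights, and then return to the two ensembles.

### 4.1 Measures with Dirichlet weights

In this subsection $X$ is any compact metric space and $\alpha>0$. For each $N$, let $x_1,\dots,x_N$ be random points of $X$, and let $w$ be an independent $\mathrm{Dir}_N(\alpha)$ vector. Define $L_N$ and $\mu_N$ by (1).

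**Lemma 4.1.** *For $\varphi\in C(X)$, let $R_N=\exp\big(\alpha N[L_N(\varphi)-\log\mu_N(e^\varphi)]\big)$. Then, for every Borel set $A\subset\mathcal M_1(X)$,*
$$
\mathbb P(\mu_N\in A)=\mathbb E\big[R_N\,\mathbf 1_{\{\mu_N^\varphi\in A\}}\big]. \tag{5}
$$

**Proof.** Condition on the points. The coordinates $u_k=\log(w_k/w_N)$, $k<N$, identify the simplex with $\mathbb R^{N-1}$. The Jacobian is
$$
\det(\partial w_k/\partial u_j)_{j,k<N}=\det(w_k\delta_{jk}-w_kw_j)_{j,k<N}=w_1\cdots w_N ,
$$
so the Dirichlet law is a constant multiple of $(w_1\cdots w_N)^\alpha\,du$.

The weights of $\mu_N^\varphi$ are $w_k'=e^{\varphi(x_k)}w_k/\mu_N(e^\varphi)$. The map $w\mapsto w'$ is a translation in $u$, and
$$
(w_1'\cdots w_N')^\alpha=R_N\,(w_1\cdots w_N)^\alpha .
$$
Hence (5) is the translation invariance of $du$. ∎

**Proposition 4.2.** *Suppose that $\nu$ has support $X$ and that (2) holds for all $\varphi\in C(X)$ and $\varepsilon>0$. Then $(\mu_N)$ satisfies the LDP with speed $N$ and good rate function $\alpha\mathcal K(\nu|\cdot)$.*

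**Proof.** *Upper bound.* By (5), $\mathbb ER_N=1$. If $H_\varphi(\mu_N)>c$ and $|L_N(\varphi)-\nu(\varphi)|\le\varepsilon$, then $R_N\ge e^{\alpha N(c-\varepsilon)}$. Markov's inequality gives
$$
\mathbb P\big(H_\varphi(\mu_N)>c\big)\le e^{-\alpha N(c-\varepsilon)}+\mathbb P\big(|L_N(\varphi)-\nu(\varphi)|>\varepsilon\big).
$$
Let $F$ be closed, hence compact, and let $c<\inf_F\mathcal K(\nu|\cdot)$. By Lemma 2.1, the open sets $\{H_\varphi>c\}$ cover $F$, so finitely many of them do. With (2), this yields
$$
\limsup_N\tfrac1N\log\mathbb P(\mu_N\in F)\le-\alpha(c-\varepsilon).
$$
Letting $\varepsilon\downarrow0$ and $c\uparrow\inf_F\mathcal K(\nu|\cdot)$ proves the upper bound.

In particular $\mu_N\to\nu$ in probability, because $\mathcal K(\nu|\cdot)$ has a positive infimum on every compact set not containing $\nu$.

*Lower bound.* Let $O$ be open, and suppose that $\nu^\varphi\in O$. In probability,
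$$
\mu_N^\varphi\to\nu^\varphi\qquad\text{and}\qquad\frac1{\alpha N}\log R_N\to H_\varphi(\nu)=-\mathcal K(\nu|\nu^\varphi).
$$
So, with probability tending to one, $\mu_N^\varphi\in O$ and $R_N\ge e^{-\alpha N(\mathcal K(\nu|\nu^\varphi)+\varepsilon)}$. By (5),
$$
\liminf_N\tfrac1N\log\mathbb P(\mu_N\in O)\ge-\alpha\mathcal K(\nu|\nu^\varphi).
$$

Given $\xi\in O$ with $\mathcal K(\nu|\xi)<\infty$, it remains to find $\varphi\in C(X)$ with $\nu^\varphi\in O$ and $\mathcal K(\nu|\nu^\varphi)\le\mathcal K(\nu|\xi)$. Take a finite partition of unity $(h_i)$ by nonzero continuous functions $h_i\ge0$ whose supports have diameter at most $\delta$. Then $\nu(h_i)>0$ because $\nu$ has full support, and $\xi(h_i)>0$ because $\nu\ll\xi$. Define the positive continuous functions
$$
g=\sum_i\frac{\xi(h_i)}{\nu(h_i)}\,h_i,\qquad f=\sum_i\frac{\nu(h_i)}{\xi(h_i)}\,h_i .
$$
They satisfy $\nu(g)=\xi(f)=1$, and $fg\ge(\sum_ih_i)^2=1$ by the Cauchy–Schwarz inequality. Take $\varphi=\log g$, so that $\nu^\varphi=g\nu$. By Lemma 2.1,
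$$
\mathcal K(\nu|g\nu)=-\nu(\log g)\le\nu(\log f)=H_{\log f}(\xi)\le\mathcal K(\nu|\xi).
$$
Finally, $g\nu$ is obtained from $\xi=\sum_ih_i\xi$ by redistributing the mass of each $h_i\xi$ within the support of $h_i$. Hence $g\nu\to\xi$ weakly as $\delta\to0$, and $g\nu\in O$ for small $\delta$. ∎

### 4.2 The circular and Jacobi cases

**Theorem 4.3** ([GR, Theorem 5.3]). *Fix $\beta>0$.*

1. *In the circular ensemble, $(\mu_N)$ satisfies the LDP in $\mathcal M_1(\mathbb T)$ with speed $N$ and good rate function $\xi\mapsto\frac\beta2\mathcal K(\lambda_{\mathbb T}|\xi)$, where $\lambda_{\mathbb T}$ is the uniform law.*
2. *In the Jacobi ensemble with any fixed $a,b>0$, $(\mu_N)$ satisfies the LDP in $\mathcal M_1([0,1])$ with speed $N$ and good rate function $\xi\mapsto\frac\beta2\mathcal K(\mathrm{arcsine}|\xi)$.*

**Proof.** Both reference measures have full support, and (2) holds by Lemma 3.1. Apply Proposition 4.2 with $\alpha=\beta/2$. ∎

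**Remark 4.4.** Proposition 4.2 contains the general result [GR, Proposition 5.2]. Indeed, an LDP for $L_N$ at a speed faster than $N$, with a good rate function vanishing only at $\nu$, implies (2).

**Remark 4.5.** The weights may have unequal Dirichlet parameters $\alpha_k$, provided that their sum $S_N$ satisfies $S_N/N\to\alpha$. The proofs in Section 4.1 are unchanged once $\alpha N$ is replaced by $S_N$ and $L_N$ by $S_N^{-1}\sum\alpha_k\delta_{x_k}$. This covers the measures of [GR, Theorem 4.8], since their extra atoms at $0$ and $1$ change $L_N(\varphi)$ by $O(1/N)$.

## 5 The moments in the circular unitary ensemble

Let $U$ be Haar distributed on $\mathbb U(N)$, let $e$ be a unit vector, and let $t_k=\langle e,U^ke\rangle$ be the moments of the spectral measure. Theorem 4.1 of [GR] asserts that $(t_1,\dots,t_{N-1})$ is uniform on the set $M_{N-1}$ of all possible moment vectors.

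This already fails for $N=3$. There $\mathbb E|t_1|^2=1/3$, since $Ue$ is uniform on the sphere. In $M_2$, the fibre over $t_1$ is a disc of radius $1-|t_1|^2$. Under the uniform law, $t_1$ would therefore have density proportional to $(1-|t_1|^2)^2$, giving $\mathbb E|t_1|^2=1/4$.

The cause is a missing square in the Jacobian behind [GR, Lemma 3.3], a lemma quoted there from Lozada-Chang. That omission was pointed out in [GNRW, Section 3]. It does not affect Theorem 4.3.

The correct law follows by revealing $U$ one vector at a time, in the spirit of [KN]. Let $D_k=\det(t_{j-i})_{0\le i,j<k}$ and $D_0=1$. By the Carathéodory–Toeplitz theorem, the interior of $M_{N-1}$ is the set where $D_1,\dots,D_N>0$.

**Proposition 5.1.** *For $N\ge2$, the vector $(t_1,\dots,t_{N-1})$ has density $(N-1)!/(\pi^{N-1}D_{N-1})$ on the interior of $M_{N-1}$. It is uniform only for $N=2$.*

**Proof.** Put $v_k=U^ke$ and $r_k=D_{k+1}/D_k$, so that $r_0=1$. Fix $0\le k\le N-2$, assume inductively that $r_0,\dots,r_k>0$, and condition on $v_1,\dots,v_k$. Let
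$$
E=\operatorname{span}(v_0,\dots,v_{k-1}),\qquad F=\operatorname{span}(v_1,\dots,v_k).
$$
The $D_j$ are Gram determinants, so $r_k=\operatorname{dist}(v_k,E)^2=\operatorname{dist}(v_0,F)^2$.

The conditioning fixes $U$ on $E$. By invariance of the Haar measure, $U$ acts on $E^\perp$ as a uniform isometry onto $F^\perp$. Thus $v_{k+1}=y+\sqrt{r_k}\,u$. Here $y$ is a combination of $v_1,\dots,v_k$ whose coefficients depend only on $t_1,\dots,t_k$, and $u$ is uniform on the unit sphere of $F^\perp\simeq\mathbb C^{N-k}$.

Let $c$ be the coordinate of $u$ along the projection of $v_0$ on $F^\perp$. It has density $\frac{N-k-1}\pi(1-|c|^2)^{N-k-2}$ on the unit disc, and
$$
t_{k+1}=\langle v_0,y\rangle+r_kc,\qquad r_{k+1}=r_k(1-|c|^2).
$$
So, given $t_1,\dots,t_k$, the moment $t_{k+1}$ has density
$$
\frac{N-k-1}\pi\,\frac{r_{k+1}^{N-k-2}}{r_k^{N-k}}\qquad\text{on the disc }\{r_{k+1}>0\}.
$$
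Multiplying over $k$ leaves $(N-1)!\,\pi^{1-N}/(r_1\cdots r_{N-2})$, and $r_1\cdots r_{N-2}=D_{N-1}$. This determinant is constant only for $N=2$. ∎

## References

[A] J. Aitchison, *The Statistical Analysis of Compositional Data*, Chapman and Hall, 1986.

[BG] G. Ben Arous, A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, *Probab. Theory Related Fields* 108 (1997).

[BSZ] J. Breuer, B. Simon, O. Zeitouni, Large deviations and sum rules for spectral theory: a pedagogical approach, arXiv:1608.01467.

[CR] D. M. Cifarelli, E. Regazzini, Distribution functions of means of a Dirichlet process, *Ann. Statist.* 18 (1990).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[GL] F. Gamboa, L.-V. Lozada-Chang, Large deviations for random power moment problem, *Ann. Probab.* 32 (2004).

[GNRW] F. Gamboa, J. Nagel, A. Rouault, J. Wagener, Large deviations for random matricial moment problems, arXiv:1011.0299.

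[GO] A. Ganesh, N. O'Connell, A large-deviation principle for Dirichlet posteriors, *Bernoulli* 6 (2000).

[GR] F. Gamboa, A. Rouault, Canonical moments and random spectral measures, arXiv:0801.4400.

[HL] A. Hardy, G. Lambert, CLT for circular beta-ensembles at high temperature, arXiv:1909.01142.

[HP1] F. Hiai, D. Petz, A large deviation theorem for the empirical eigenvalue distribution of random unitary matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).

[HP2] F. Hiai, D. Petz, Large deviations for functions of two random projection matrices, *Acta Sci. Math. (Szeged)* 72 (2006).

[KN] R. Killip, I. Nenciu, Matrix models for circular ensembles, *Int. Math. Res. Not.* (2004), no. 50.

[LS] J. Lynch, J. Sethuraman, Large deviations for processes with independent increments, *Ann. Probab.* 15 (1987).

[MM] M. Maïda, É. Maurel-Segala, Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices, *Probab. Theory Related Fields* 159 (2014).

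[P] P. Perrault, D. Belomestny, P. Ménard, É. Moulines, A. Naumov, D. Tiapkin, M. Valko, A new bound on the cumulant generating function of Dirichlet processes, arXiv:2409.18621.

[TVY] N. Tsilevich, A. Vershik, M. Yor, Distinguished properties of the gamma process, and related topics, arXiv:math/0005287.
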